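\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tom}{\tilde\omega_t}
\newcommand{\tri}{\triangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Scalar curvature equations with large cone angle]
{Short proofs of the estimates for scalar curvature equations with large cone angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Zheng's a priori estimates for the scalar curvature
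equation with cone angle $\beta>1$ in a big and semi-positive class, and of his
Laplacian estimate in a K\"ahler class. One pair of integral inequalities yields
both the $W^{2,p}$-estimate and the Laplacian estimate, and the gradient estimate
becomes a corollary. No weight along the cone divisor is needed, for any
$\beta>1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n\geq2$ with
a K\"ahler metric $\om$. The search for constant scalar curvature K\"ahler (cscK)
metrics goes back to Calabi. Its analytic core is the theorem of Chen--Cheng
\cite{CC1,CC2} that the entropy controls all norms of a solution. Zheng \cite{Z}
extended their estimates to equations in which the class loses positivity and the
volume form vanishes along a divisor. The purpose of this article is to simplify
the proofs of his two main results, \cite[Theorems 1.1 and 1.4]{Z}.

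The data are as follows. Let $D$ be the divisor of a section $s$ of a Hermitian
line bundle $(L_D,h)$, let $\beta>1$, and put $S_\eps=|s|_h^2+\eps$. Let $\Om$ be
a big class with a smooth representative $\om_{sr}\geq0$. As in \cite{Z}, we fix
an effective divisor $E$ and a function $\phi_E=a_0\log|s_E|^2\leq0$, $a_0>0$,
such that $\om_{sr}+\ddb\phi_E$ agrees outside $E$ with a K\"ahler metric $\om_K$
of $X$. For $t,\eps\in(0,1]$ we set
\[
\om_t=\om_{sr}+t\om,\qquad \tom=\om_K+t\om,\qquad
\mu=S_\eps^{\beta-1}e^{h_\theta+c_{t,\eps}}\om^n.
\]
Here $h_\theta$ is a fixed smooth function, and $c_{t,\eps}$ is the constant for
which $\int_X\mu=\int_X\om_t^n$. The \textbf{approximate singular scalar
curvature equation} is the system
\begin{equation}\label{eq}
\om_\vphi^n=e^F\mu,\qquad \tri_\vphi F=\tr_\vphi\theta-R
\end{equation}
for smooth functions $\vphi$ and $F$, where $\om_\vphi=\om_t+\ddb\vphi>0$ and
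$\sup_X\vphi=0$. The function $R$ is bounded, and $\theta$ is a fixed smooth real
$(1,1)$-form. We choose constants $C_l\leq0\leq C_u$ with
\[
C_l\,\tom\leq\theta\leq C_u\,\tom .
\]
The \textbf{entropy} of a solution is $\int_XF\om_\vphi^n$. When $\Om$ is
K\"ahler, we take $\om_{sr}=\om_K$, $t=0$, $E=\emptyset$, $\phi_E=0$ and
$|s_E|=1$, and we speak of the \textbf{degenerate equation}.

A constant is \textbf{uniform} if it depends only on the fixed data, on bounds
for $|R|$ and the entropy, and on the exponents under discussion. In particular
it is independent of $t$ and $\eps$. Finally, let
$c_D=\sup\{c:|s|_h^{-2c}\in L^1\}$. This number is positive, and it equals $1$
when $D$ is smooth.

The first theorem says that solutions with bounded entropy are \textbf{almost
admissible} in the terminology of \cite{Z}.

\begin{thm}\label{main1}
Assume that $e^{C_l\phi_E}\in L^{p_0}$ for some $p_0\geq1$. Then the solutions of
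\eqref{eq} with bounded entropy satisfy the following estimates, with uniform
constants and exponents.
\begin{enumerate}
\item[(i)] $\|\vphi\|_\infty\leq C$ and $C_u\phi_E-C\leq F\leq C_l\phi_E+C$. In
particular, $e^F$ and $\om_\vphi^n/\om^n$ are bounded in $L^{p_0}$.
\item[(ii)] For every $p\geq1$ and $\sigma_D>-c_D$ there is $\sigma_E$ such that
\[
\int_X(\tr_\om\om_\vphi)^p\,|s_E|^{\sigma_E}S_\eps^{\sigma_D}\,\om^n\leq C.
\]
\item[(iii)] There is $\sigma_E'$ such that
$|s_E|^{\sigma_E'}|\p(\vphi-\phi_E)|^2_\om\leq C$.
\end{enumerate}
For the degenerate equation the integrability assumption is void. In that case
$\vphi$, $F$ and $|\p\vphi|_\om$ are bounded, and $\tr_\om\om_\vphi$ is bounded
in $L^p$ for every finite $p$.
\end{thm}

\begin{rem}
The integrability assumption is the one in \cite[Theorem 5.1]{Z}, whose constant
depends on $\|e^{C_l\phi_E}\|_{L^{p_0}}$. The $L^p$ bound for $e^F$ is stated
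there for every $p$, with $p_0$ unspecified, and the proof gives it for $p<p_0$.
We obtain it whenever $e^{C_l\phi_E}\in L^p$, and we claim nothing for other
$p$. Part (i) removes the loss $\tau>0$ from the exponents $C_l-\tau$ and
$C_u+\tau$ of \cite{Z}. Part (ii) allows $\sigma_D=0$, and (iii) has no factor
$S_\eps$. The numerical exponents of \cite{Z}, some of which need correction, are
discussed in Remarks \ref{exponents} and \ref{exponents2}.
\end{rem}

The second theorem is the Laplacian estimate. It applies to almost admissible
solutions, since an upper bound for $F$ bounds the entropy.

\begin{thm}\label{main2}
Consider solutions of the degenerate equation with bounded entropy. Suppose that
$|\p F|_{\om_\vphi}$ is bounded, or only that $|\p F|_\om$ is bounded in
$L^q(\om^n)$ for some $q>2n$. Then, for every $\beta>1$,
\[
\tr_\om\om_\vphi\leq C,
\]
where $C$ is uniform and depends in addition on the assumed bound.
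\end{thm}

\begin{rem}
Under the first hypothesis, \cite[Theorem 1.4]{Z} gives this conclusion for
$\beta>\frac{n+1}2$, and asserts the weaker bounds
$\tr_\om\om_\vphi\leq CS_\eps^{-\gamma}$, $\gamma>0$, for the remaining angles.
For the Monge--Amp\`ere equation, the iteration with a $W^{1,q}$ hypothesis,
$q>2n$, is due to Chen--He \cite{CH}. Wu--Zheng \cite{WZ} treat vanishing
densities by means of a Sobolev inequality for $\om_\vphi$. For data of Sobolev
regularity, their Laplacian estimate also restricts the order of vanishing.
\end{rem}

We explain where the simplification comes from. In \cite{Z} the weight $S_\eps$
is differentiated, and each derivative costs a factor $S_\eps^{-1/2}$. These
losses are recovered through weighted and inverse weighted inequalities, with a
case analysis in $\beta$. The gradient estimate requires its own differential
inequality, a maximum principle argument and a second iteration.

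Here $\p S_\eps$ is never estimated. We apply the Sobolev inequality of the
background metric to the square root of the whole integrand, weight included. Its
Dirichlet energy is computed by integration by parts, so the weight appears only
through $-\tri\log S_\eps$, which is bounded above. This gives two inequalities
with a parameter $b$, Proposition \ref{pair}. The choice $b=0$ leads to the
Laplacian estimate, and $b=p$ leads to the $W^{2,p}$-estimate. As $p$ is
arbitrary, H\"older's inequality removes $S_\eps$ from the latter. The gradient
estimate then follows from linear theory.

\begin{rem}
Several ingredients are borrowed. The test function in Proposition \ref{pair} and
the cancellation at $b=p$ come from Chen--Cheng \cite{CC2}, in the form used in
\cite[Section 7]{Z}; see also \cite{PT,L}. Subtracting $\phi_E$ is Tsuji's trick
\cite{Ts}. The use of an auxiliary Monge--Amp\`ere equation for the
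$L^\infty$-estimate is due to Chen--Cheng \cite{CC1}, and a pluripotential
version is due to Deruelle--Di Nezza; see also \cite{DJL}. Closest to Section
\ref{Linfty} is Y.~Liu \cite[Section 3.1]{L}. He puts the potential into the
auxiliary density, so that $F$ and $\vphi$ are both controlled at a maximum
point, and he solves a second equation for the lower bound of $F$. We use a
summand $e^{-\delta\vphi}$ instead, in the spirit of Guedj--Lu \cite{GL}, and
then one equation serves for both bounds.
\end{rem}

As in \cite{Z}, Yau's estimate for degenerate K\"ahler--Einstein equations is a
special case.

\begin{cor}[Yau \cite{Y}]\label{KE}
Let $\lambda\in\mathbb R$. Uniformly bounded solutions of
$(\om+\ddb\vphi)^n=S_\eps^{\beta-1}e^{h_\theta-\lambda\vphi+c_\eps}\om^n$ have
uniformly bounded complex Hessian.
\end{cor}

Our argument leaves the following point open.

\begin{ques}
Does Theorem \ref{main2} hold without any hypothesis on $\p F$?
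\end{ques}

\section{Singular scalar curvature problems}

\subsection{Notations}
The metrics $\tom$, $0\leq t\leq1$, form a compact family, so they are uniformly
equivalent to $\om$ and have uniformly bounded curvature. Unless marked
otherwise, the Laplacian $\tri=\tr_{\tom}\ddb$, the real inner product
$(\p\,\cdot,\p\,\cdot)$ and all norms refer to $\tom$. We write
\[
v=\tr_{\tom}\om_\vphi,\qquad \tilde\vphi=\vphi-\phi_E,\qquad \mu=e^G\tom^n.
\]
Outside $E$ we have $\om_\vphi=\tom+\ddb\tilde\vphi$, and therefore
\[
\tri\tilde\vphi=v-n,\qquad \tri_\vphi\tilde\vphi=n-\tr_\vphi\tom .
\]
Since $\om_\vphi^n=e^{F+G}\tom^n$, diagonalising $\om_\vphi$ gives
\begin{equation}\label{elementary}
v\leq e^{F+G}(\tr_\vphi\tom)^{n-1}.
\end{equation}

\subsection{Reference volume form}
Let $\Theta_D$ be the curvature form of $h$ and $\nabla$ its Chern connection.
Then
\begin{equation}\label{logS}
\Theta_D+\ddb\log S_\eps
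=\frac{\eps}{S_\eps}\Theta_D+\frac{\eps}{S_\eps^2}\,i\{\nabla s,\nabla s\}_h ,
\end{equation}
and the last term is semi-positive. The constants $c_{t,\eps}$ are bounded,
because $\int_X\om_t^n\geq\int_X\om_{sr}^n>0$. Hence
\begin{equation}\label{G}
|G-(\beta-1)\log S_\eps|\leq C,\qquad G\leq C,\qquad \tri G\geq-C.
\end{equation}
As $S_\eps\geq|s|_h^2$, the functions $S_\eps^{-c}$ are uniformly bounded in
$L^1$ for each $c<c_D$.

\subsection{Classical results}
Besides the Sobolev inequality and the interior $L^p$ estimate for the Laplacian,
we use the following four facts.
\begin{enumerate}
\item[(a)] Every smooth positive volume form of mass $\int_X\om_t^n$ equals
$\om_u^n$ for a K\"ahler metric $\om_u=\om_t+\ddb u$ \cite{Y}.
\item[(b)] There are $\delta,C>0$ such that $\int_Xe^{-\delta u}\om^n\leq C$ for
all $(\om_{sr}+\om)$-psh functions $u$ with $\sup_Xu=0$ \cite{T}. This covers the
$\om_t$-psh functions.
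\item[(c)] If $\om_u>0$, $\sup_Xu=0$ and $\|\om_u^n/\om^n\|_{L^p}\leq K$ for some
$p>1$, then $\|u\|_\infty\leq C(p,K)$, independently of $t$ \cite{K,EGZ,DP}.
\item[(d)] If $B\geq0$ and $R_{i\bar ij\bar j}(\tom)\geq-B$ for $i\neq j$ in all
unitary frames, then the Aubin--Yau inequality \cite{Y,P} holds:
\[
\tri_\vphi\log v\geq v^{-1}\tri(F+G)-B\tr_\vphi\tom .
\]
\end{enumerate}

\section{Laplacian estimate for the degenerate equation}

The following theorem uses only the first equation of \eqref{eq}.

\begin{thm}[Laplacian estimate]\label{Laplacian}
Let $\Om$ be K\"ahler and $r>n$. Suppose that
\[
\|\vphi\|_\infty+\|F\|_\infty+\big\|v+|\p F|^2\big\|_{L^r}\leq K.
\]
Then $v\leq C$, where $C$ depends only on $K$, $r$ and the fixed data.
\end{thm}

\subsection{Step 1: integral inequalities}
In this step $\Om$ is only big and semi-positive, so that the result can be used
again in Section \ref{W2p}. Given $b\geq0$ and $p>1$, we put $A=bC_u+B+1$ and
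define
\begin{align*}
w&=\log v-bF-A\tilde\vphi,\\
\Phi&=pw-\log v+F+G=(p-1)w+(1-b)F+(G-A\tilde\vphi),\\
d\nu&=e^\Phi\tom^n=v^{-1}e^{pw}\om_\vphi^n .
\end{align*}
Five integrals over $X\setminus E$ will occur:
\begin{gather*}
I=\int|\p\Phi|^2d\nu,\qquad J=\int|\p w|^2d\nu,\qquad
N=\int(\p\Phi,\p F)\,d\nu,\\
M=\int(1+v)\,d\nu,\qquad T=\int v\tr_\vphi\tom\,d\nu .
\end{gather*}

\begin{prop}[Integral inequalities]\label{pair}
There is a uniform constant $C$, depending on $b$ but not on $p$, such that
\begin{align}
pJ+T&\leq N+CM,\label{A}\\
I+(b-1)N&\leq(p-1)\sqrt{IJ}+CM.\label{B}
\end{align}
\end{prop}

\begin{proof}
We first check that $E$ does not affect integration by parts. Both $e^{pw}$ and
$e^\Phi$ are smooth multiples of $|s_E|^{2c}$, where $c=pAa_0>0$. The functions
$w$, $\Phi$, $\tilde\vphi$ are smooth up to multiples of $\phi_E$. So Stokes'
theorem will only be applied to forms $g\,\p|s_E|^{2c}+|s_E|^{2c}\xi$ with $g$
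and $\xi$ smooth. Locally, $|s_E|^{2c}$ is a smooth multiple of $|f|^{2c}$ with
$f$ holomorphic. This is a continuous psh function, so its $\ddb$ has no mass on
$E$, and $|f|^{2c-2}|\p f|^2$ is integrable. Thus all five integrals are finite
and there are no boundary terms. In particular, $N=-\int\tri F\,d\nu$.

By (d), \eqref{G}, the second equation of \eqref{eq} and the choice of $A$,
\begin{align*}
\tri_\vphi w
&\geq\frac{\tri F-C}{v}+(A-B-bC_u)\tr_\vphi\tom+bR-An\\
&\geq\tr_\vphi\tom+\frac{\tri F-C(1+v)}{v}.
\end{align*}
We integrate this against $e^{pw}\om_\vphi^n=v\,d\nu$. The right side gives
$T-N-CM$. The left side gives $-p\int v|\p w|_\vphi^2\,d\nu$, which is at most
$-pJ$ because $\om_\vphi\leq v\,\tom$. This proves \eqref{A}.

Next we insert the second formula for $\Phi$ into one factor of $|\p\Phi|^2$, and
integrate the last term by parts:
\[
I=(p-1)\int(\p\Phi,\p w)\,d\nu+(1-b)N-\int\tri(G-A\tilde\vphi)\,d\nu .
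\]
Since $\tri(G-A\tilde\vphi)\geq-C-Av$, the Cauchy--Schwarz inequality gives
\eqref{B}.
\end{proof}

\subsection{Step 2: iteration inequality}
We return to the hypotheses of Theorem \ref{Laplacian}, and take $b=0$ and
$p=m+1$ with $m\geq1$. Then
\[
e^\Phi=U^m\rho,\qquad U=ve^{-A\vphi},\qquad \rho=e^{F+G-A\vphi},
\]
and $\rho$ is uniformly comparable to $S_\eps^{\beta-1}$. Put
$\chi=\frac n{n-1}$ and $a=\frac r{r-1}<\chi$.

\begin{prop}[Iteration inequality]\label{iteration}
For all $m\geq1$,
\[
\|U^m\rho\|_{L^\chi}\leq Cm^2\,\|U^m\rho\|_{L^a},
\]
where $C$ does not depend on $m$.
\end{prop}

\begin{proof}
Inequality \eqref{B} gives $I\leq2N+m^2J+CM$, and \eqref{A} gives
$m^2J\leq p(N+CM)$. Hence $I\leq(p+2)N+CpM$. Since
$N^2\leq I\int|\p F|^2d\nu$, we may absorb $N$ and obtain
\[
I\leq Cm^2\int\big(1+v+|\p F|^2\big)\,d\nu\leq Cm^2\|e^\Phi\|_{L^a}.
\]
The Sobolev inequality for $e^{\Phi/2}$ reads
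$\|e^\Phi\|_{L^\chi}\leq C(I+\|e^\Phi\|_{L^1})$, and the claim follows.
\end{proof}

\subsection{Step 3: iteration}
As $a<\chi$ and $c_D>0$, we can fix $\kappa>1$ so close to $1$ that
\[
\frac1\ell:=\frac1a-\frac\kappa\chi>0,\qquad (\kappa-1)(\beta-1)\ell<c_D.
\]
Then $\|\rho^{1-\kappa}\|_{L^\ell}\leq C$. Write $Y_m=\|U^m\rho\|_{L^a}$. From
$U^{\kappa m}\rho=(U^m\rho)^\kappa\rho^{1-\kappa}$, H\"older's inequality and
Proposition \ref{iteration}, we get
\[
Y_{\kappa m}\leq\|U^m\rho\|_{L^\chi}^\kappa\,\|\rho^{1-\kappa}\|_{L^\ell}
\leq(Cm^2Y_m)^\kappa .
\]
That is, $Y_{\kappa m}^{1/(\kappa m)}\leq(Cm^2)^{1/m}Y_m^{1/m}$. We apply this for
$m=1,\kappa,\kappa^2,\dots$. The product of the factors $(Cm^2)^{1/m}$ converges,
and $Y_m^{1/m}\to\sup_XU$ because $\rho$ is positive and continuous. Therefore
\[
\sup_XU\leq CY_1\leq C\|v\|_{L^a}\leq C,
\]
where we used $a<r$. Since $v\leq U$, Theorem \ref{Laplacian} is proved. \qed

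\subsection{Applications}
We now use Theorem \ref{main1}. Its proof, in Sections
\ref{Linfty}--\ref{gradient}, needs nothing from this section except Step 1.

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, $\vphi$ and $F$ are bounded, and $v$ is bounded in every
$L^r$. Under the second hypothesis, Theorem \ref{Laplacian} applies with
$r=q/2$. The first hypothesis implies the second, since
$|\p F|^2\leq v|\p F|_\vphi^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KE}]
After normalising $\vphi$, we have a solution of \eqref{eq} with
$\theta=\lambda\om$, $R=\lambda n$ and $F=-\lambda\vphi+\mathrm{const}$. As
$\int_Xe^F\mu=\int_X\mu$, the function $F$ vanishes somewhere, so it is bounded.
Theorem \ref{main1} bounds $|\p F|=|\lambda||\p\vphi|$, and Theorem \ref{main2}
applies.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity}-estimate}\label{Linfty}

In this section we prove Theorem \ref{main1}(i). We may assume $p_0>1$, since a
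log resolution of $E$ shows that the integrability of $|s_E|^{-c}$ is an open
condition on $c$.

\subsection{Auxiliary equation}
Take $\delta$ from (b), and use (a) to solve
\begin{equation}\label{aux}
\om_u^n=c\,\big[e^F\log(1+e^F)+e^{-\delta\vphi}\big]\mu,\qquad \sup_Xu=0,
\end{equation}
where $c$ is the normalising constant. The bracket lies between $1$ and
$Fe^F+1+e^{-\delta\vphi}$. So the entropy bound, (b) and $G\leq C$ give
$C^{-1}\leq c\leq1$.

\begin{lem}\label{point}
At any point where $\tr_\vphi\om_u\leq K$, we have $|F|+|\vphi|\leq C(K)$.
\end{lem}

\begin{proof}
By the inequality of arithmetic and geometric means,
\[
c\,\big[\log(1+e^F)+e^{-\delta\vphi-F}\big]=\om_u^n/\om_\vphi^n\leq(K/n)^n .
\]
Hence $F\leq C$ and $0\leq-\delta\vphi\leq F+C$.
\end{proof}

\subsection{Maximum principle}
For $\tau\in(0,1]$ we consider
\[
H_+=F+C_l\tilde\vphi+\tau(u-\vphi),\qquad H_-=F+C_u\tilde\vphi-(u-\vphi).
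\]
From \eqref{eq}, the bounds on $\theta$ and
$\tri_\vphi(u-\vphi)=\tr_\vphi\om_u-n$, we have
\[
\tri_\vphi H_+\geq\tau\tr_\vphi\om_u-C,\qquad
\tri_\vphi H_-\leq C-\tr_\vphi\om_u .
\]
If $C_l=0$, then $H_+$ is smooth on $X$; otherwise it tends to $-\infty$ along
$E$. In both cases it has a maximum point at which it is smooth. Likewise $H_-$
has a minimum point at which it is smooth. Lemma \ref{point} bounds $F$ and
$\vphi$ at these two points. Since $u\leq0$ and $\phi_E\leq0$, it follows that
$H_+\leq C_\tau$ and $H_-\geq-C$ everywhere. Using $\vphi\leq0$, we conclude
\begin{equation}\label{twosided}
C_u\phi_E+u-C\leq F\leq C_l\phi_E-\tau u+C_\tau .
\end{equation}

Fix $1<p_2<p_1<p_0$, and choose $\tau$ with $\tau p_0p_1\leq\delta(p_0-p_1)$. By
\eqref{twosided}, (b) and H\"older's inequality, $e^F$ is bounded in $L^{p_1}$.
Thus (c) bounds $\vphi$. The density in \eqref{aux} is then bounded in $L^{p_2}$,
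and (c) bounds $u$ as well. Now \eqref{twosided} gives (i). \qed

\section{\texorpdfstring{$W^{2,p}$}{W2p}-estimate}\label{W2p}

We prove Theorem \ref{main1}(ii), beginning with explicit weights. Put
$\beta'=(\beta-1)\frac{n-2}{n-1}$.

\begin{prop}[Weighted estimate]\label{weighted}
For $p>1$, let $A=pC_u+B+1$ and
$k_p=pA-\big(p^2-\frac{n-2}{n-1}\big)C_l$. Then
\[
\int_Xv^{p+\frac1{n-1}}\,e^{k_p\phi_E}S_\eps^{\beta'}\,\tom^n\leq C_p .
\]
\end{prop}

\begin{proof}
We take $b=p$ in Proposition \ref{pair}. As
$(p-1)\sqrt{IJ}\leq I+\frac{(p-1)^2}4J$, inequality \eqref{B} gives
$N\leq\frac{p-1}4J+C_pM$. Then \eqref{A} becomes $T\leq C_1M$, with $C_1$ uniform.
Let
\[
Z=\{v\tr_\vphi\tom\leq2C_1(1+v)\}.
\]
The contribution of $X\setminus Z$ to $C_1M$ is at most $T/2$, so
$T\leq2C_1\int_Z(1+v)\,d\nu$.

At a point of $Z$, either $v\leq1$ or $\tr_\vphi\tom\leq4C_1$. In both cases
$1+v\leq C(1+e^F)$, by \eqref{elementary}. Hence, on $Z$,
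\[
(1+v)\,d\nu=(1+v)v^{p-1}e^{-p^2F-pA\tilde\vphi}\om_\vphi^n
\leq C\big[(1+e^F)e^{-pF+A\phi_E}\big]^p\om_\vphi^n .
\]
The bracket is bounded, because $F\geq C_u\phi_E-C$ and $A\geq pC_u$. This shows
that $T\leq C$. On the other hand, \eqref{elementary} and $\vphi\leq0$ give
\[
T\geq\int_Xv^{p+\frac1{n-1}}\,
e^{-p^2F+pA\phi_E+\frac{n-2}{n-1}(F+G)}\,\tom^n .
\]
The coefficient of $F$ is negative, so the proposition follows from
$F\leq C_l\phi_E+C$ and \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Let $m\geq1$ and $\sigma_D>-c_D$. Choose $k>1$ so large that
\[
p:=km-\tfrac1{n-1}>1,\qquad \sigma:=\frac{k\sigma_D-\beta'}{k-1}>-c_D .
\]
By H\"older's inequality, $\int_Xv^me^{k_p\phi_E/k}S_\eps^{\sigma_D}\tom^n$ is at
most
\[
\Big(\int_Xv^{km}e^{k_p\phi_E}S_\eps^{\beta'}\tom^n\Big)^{\frac1k}
\Big(\int_XS_\eps^{\sigma}\,\tom^n\Big)^{1-\frac1k}\leq C.
\]
This is (ii) for the exponent $m$, with $\sigma_E=2a_0k_p/k$.
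\end{proof}

\begin{rem}\label{exponents}
For $m=p>1$ and $k=1+\frac1{p(n-1)}$, the same inequality with $\sigma=0$ gives
\[
\sigma_D=\frac{(\beta-1)(n-2)}{n-1+p^{-1}},\qquad
\sigma_E=2a_0\,\frac{(n-2)C_l+(A-pC_l)p(n-1)}{n-1+p^{-1}} .
\]
These are the exponents of \cite[Theorems 7.1 and 7.3]{Z} with $b_1=A$, except
that both exponents in Theorem 7.1 there contain a further term $-2np^{-1}$. That
term comes from testing integrability along a divisor with the threshold $-2n$,
which is incorrect, and we do not assert it. For $p=1$ and large $\beta$ it would
allow $\sigma_D=-1$, where the estimate fails.

Indeed, let $\Om$ be K\"ahler and $D$ ample. By \eqref{logS}, the form
$\Theta_D+\ddb\log S_\eta$ is at most $C\eta S_\eta^{-2}\om$ for every
$\eta\in(0,1]$. Its integral against $\om_\vphi\wedge\om^{n-2}$ is a positive
cohomological constant, so $\int_XvS_\eta^{-2}\om^n\geq c/\eta$. Integrating over
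$\eta\in[\eps,1]$ gives $\int_XvS_\eps^{-1}\om^n\geq c\log\frac1\eps$. Thus the
range $\sigma_D>-c_D$ in Theorem \ref{main1} is sharp for smooth ample $D$.
\end{rem}

\section{Gradient estimate of \texorpdfstring{$\vphi$}{phi}}\label{gradient}

It remains to prove Theorem \ref{main1}(iii). Let $\sigma_E\geq0$ be the exponent
given by (ii) for $p=4n$ and $\sigma_D=0$. Fix $x\notin E$, and let $B_d$ be the
$\om$-ball about $x$ of radius $d=c|s_E|(x)$. Since $|s_E|$ is Lipschitz, we can
choose a small uniform $c>0$ for which $B_d$ lies in a coordinate chart and
$|s_E|\geq\frac12|s_E|(x)$ on $B_d$. From $|\tri_\om\vphi|\leq C(1+v)$ and (ii),
\[
\|\tri_\om\vphi\|_{L^{4n}(B_d)}\leq Cd^{-\frac{\sigma_E}{4n}} .
\]
The interior $L^p$ estimate \cite[Theorem 9.11]{GT} and the embedding
$W^{2,4n}\subset C^1$, rescaled to $B_d$, give
\[
|\p\vphi|(x)\leq C\big(d^{-1}\|\vphi\|_\infty
+d^{\frac12}\|\tri_\om\vphi\|_{L^{4n}(B_d)}\big).
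\]
We also have $|\p\phi_E|\leq C|s_E|^{-1}$. Hence (iii) holds with
$\sigma_E'=\max\{2,\frac{\sigma_E}{2n}\}$. This completes the proof of Theorem
\ref{main1}. \qed

\begin{rem}\label{exponents2}
In \cite[Theorem 6.1]{Z} the exponent of $|s_E|$ is taken sufficiently large, and
this is the sense in which (iii) recovers that result. We do not claim the
numerical lower bound displayed in its proof, which cannot suffice by itself. In
a K\"ahler class with a smooth auxiliary divisor $E$, that bound lets the
exponent of $|s_E|$ tend to zero with $a_0$, whereas $|\p\phi_E|^2$ has order
$|s_E|^{-2}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CC1} X.~Chen and J.~Cheng, \emph{On the constant scalar curvature
K\"ahler metrics (I)---A priori estimates}, J. Amer. Math. Soc. \textbf{34}
(2021), 909--936.

\bibitem{CC2} X.~Chen and J.~Cheng, \emph{On the constant scalar curvature
K\"ahler metrics (II)---Existence results}, J. Amer. Math. Soc. \textbf{34}
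(2021), 937--1009.

\bibitem{CH} X.~Chen and W.~He, \emph{The complex Monge--Amp\`ere equation on
compact K\"ahler manifolds}, Math. Ann. \textbf{354} (2012), 1583--1600.

\bibitem{DP} J.-P.~Demailly and N.~Pali, \emph{Degenerate complex
Monge--Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math.
\textbf{21} (2010), 357--405.

\bibitem{DJL} E.~Di Nezza, S.~Jubert and A.~Lahdili, \emph{Weighted cscK metrics
(I): a priori estimates}, arXiv:2407.09929.

\bibitem{EGZ} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{A priori
$L^\infty$-estimates for degenerate complex Monge--Amp\`ere equations}, Int.
Math. Res. Not. (2008), rnn070.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GL} V.~Guedj and C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 3:
Solving Monge--Amp\`ere equations on hermitian manifolds}, arXiv:2107.01938.

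\bibitem{K} S.~Ko{\l}odziej, \emph{The complex Monge--Amp\`ere equation}, Acta
Math. \textbf{180} (1998), 69--117.

\bibitem{L} Y.~Liu, \emph{Existence of singular cscK metrics on klt varieties},
arXiv:2611.40313.

\bibitem{PT} C.-M.~Pan and T.~D.~T\^o, \emph{Weighted cscK metrics on K\"ahler
varieties}, arXiv:2412.07968.

\bibitem{P} M.~P\u aun, \emph{Regularity properties of the degenerate
Monge--Amp\`ere equations on compact K\"ahler manifolds}, Chin. Ann. Math. Ser. B
\textbf{29} (2008), 623--630.

\bibitem{T} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler
manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem{Ts} H.~Tsuji, \emph{Existence and degeneration of K\"ahler--Einstein
metrics on minimal algebraic varieties of general type}, Math. Ann. \textbf{281}
(1988), 123--133.

\bibitem{WZ} Y.~Wu and K.~Zheng, \emph{Estimates for complex singular
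Monge--Amp\`ere equations via integral method}, arXiv:2411.03735.

\bibitem{Y} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math.
\textbf{31} (1978), 339--411.

\bibitem{Z} K.~Zheng, \emph{Singular scalar curvature equations},
arXiv:2205.14726.

\end{thebibliography}

\end{document}
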